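\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hi}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\Sy}{\mathcal S}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\loc}[1]{\|#1\|_{\rm loc}}
\newcommand{\tn}[1]{\|#1\|_{\rm tr}}
\newcommand{\cint}{\frac{1}{2\pi\im}\oint_\Gamma}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of the Kubo formula]{A short proof of the Kubo formula
for Landau type Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elgart and Schlein showed that the Hall current driven through a perturbed
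Landau model by a slowly switched potential step obeys the Kubo--St\v{r}eda
formula when the Fermi energy is in a gap. We give a short, self-contained
proof of their theorem, with the same error bound and weaker smoothness
assumptions. It uses two integrations by parts around the instantaneous Fermi
projection, the Dyson series, and a ballistic bound for the single weight
$1+x_1^2$.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of a theorem of Elgart and Schlein \cite{ES}, which
derives the linear response formula for the Hall conductance from the
Schr\"odinger dynamics of an infinite gas of independent electrons.

The one-particle Hamiltonian acts on $L^2=L^2(\R^2)$ by
\[
H_\lambda=\Pi_1^2+\Pi_2^2+\lambda V,\qquad
\Pi_1=p_1-\tfrac B2x_2,\quad \Pi_2=p_2+\tfrac B2x_1,
\]
with $B>0$ and $V$ real and bounded. The spectrum of $H_0$ consists of the
Landau levels $(2n+1)B$, $n\ge0$, and the gaps between them stay open while
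$|\lambda|\|V\|_\infty<B$. Initially the gas is in the state
$P_\lambda=\chi(H_\lambda<E_F)$, with $E_F$ in one of these gaps. A voltage is
then applied across the $x_2$ axis:
\begin{equation}\label{eq:Ht}
H_\lambda(t)=H_\lambda+\mu(t)\Lambda_1,\qquad
\mu(t)=\frac1\tau\,g(t/\tau),\qquad 0\le t\le\tau .
\end{equation}
Here $\Lambda_l$ denotes a smooth unit step in the variable $x_l$. If
$\varrho_\tau(t)$ is the evolved state, the excess current through the $x_1$
axis is the trace of
\begin{equation}\label{eq:Jhat}
\widehat{\mathcal J}_\tau(t)
=-\im\,(\varrho_\tau(t)-P_\lambda)\,[H_\lambda,\Lambda_2].
\end{equation}
The theorem says that this trace exists and equals
$-\im\mu(t)K_\lambda+O(\tau^{-2})$, where
\begin{equation}\label{eq:K}
K_\lambda=\Tr P_\lambda\big[[P_\lambda,\Lambda_1],[P_\lambda,\Lambda_2]\big]
P_\lambda ,
\end{equation}
and that $K_\lambda$ counts the filled Landau bands.

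The difficulty is that an adiabatic estimate is needed in trace norm, in
infinite volume, and against an unbounded observable. In \cite{ES} the step is
gauged into a vector potential of order one, and the state is expanded to
fifth order by Nenciu's nonlinear recursion \cite{Ne}. The remainder is
controlled by phase space and propagation bounds for all half-integer powers
of position and energy, proved by nested inductions. Marcelli \cite{Ma} later
filled a gap in the energy estimate behind these bounds, and extended that
estimate to more general perturbations.

We stay in the gauge \eqref{eq:Ht}, where the perturbation is bounded and
small. Three observations then replace this machinery.
\begin{enumerate}
\item Since $\int_0^\tau|\mu|\le\|g\|_\infty$, the Dyson series bounds the
energy uniformly in $\tau$.
\item The single weight $1+x_1^2/(1+\tau)^2$ suffices to control the trace
norm, and it costs only one power of $\tau$.
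\item With so small a loss, the instantaneous Fermi projection with two
explicit corrections, Eq.~\eqref{eq:Z}, is accurate enough. The terms
nonlinear in the derivatives of $\mu$ are already negligible, so no nonlinear
recursion arises.
\end{enumerate}

The individual tools are classical. Integration by parts across a gap goes
back to Kato \cite{Ka}, and we use it in the contour integral form of Avron,
Seiler and Yaffe \cite{ASY}. The ballistic bound follows the commutator method
of Radin and Simon \cite{RS}, and the trace estimate is of Birman--Solomyak
type \cite{BS}. From \cite{ES} we keep the Duhamel form of the remainder
(attributed there to Schenker), the use of cyclicity to identify the leading
term, and the idea of proving stability by cutting off the potential. The
evaluation of $K_0$ follows Avron, Seiler and Simon \cite{ASS}. No result of
\cite{ES} or \cite{Ma} is used.

Following the instantaneous ground state is the standard route to linear
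response when the gap stays open; see \cite{BDF} and the review \cite{HT}. The
response to a potential step has been treated on the lattice for interacting
fermions \cite{TW} and for disordered systems \cite{DEF}, and the response to
a constant field in periodic systems in \cite{MM}. These works do not cover
the trace class problem in the continuum considered here.

Section~\ref{sec:main} contains the precise statement. In
Section~\ref{sec:kubo} we formulate three estimates and deduce the theorem
from them. The estimates are proved in Sections~\ref{sec:tr}
and~\ref{sec:prop}.

\section{Statement of the main result}\label{sec:main}

\begin{defn}
A \emph{switch function in direction $l$} is a smooth function
$\Lambda_l:\R^2\to[0,1]$ of $x_l$ alone which, for some $m>0$, equals $0$ for
$x_l<-m$ and $1$ for $x_l>m$.
\end{defn}

We write $\|f\|_{n,\infty}=\max_{|\alpha|\le n}\|\partial^\alpha f\|_\infty$.
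Let $U(t,r)$ be the unitary propagator of \eqref{eq:Ht}. Then
$\varrho_\tau(t)=U(t,0)P_\lambda U(0,t)$ is the solution of
$\im\dot\varrho_\tau=[H_\lambda(t),\varrho_\tau]$ with
$\varrho_\tau(0)=P_\lambda$.

\begin{thm}\label{thm}
Suppose that $\|V\|_{4,\infty}<\infty$, that $a:=|\lambda|\|V\|_\infty<B$, and
that
\[
(2j-1)B+a<E_F<(2j+1)B-a
\]
for an integer $j\ge0$. Let $g\in C^3([0,1])$ be real with
$g(0)=\dot g(0)=0$, and let $\Lambda_1,\Lambda_2$ be switch functions in
directions $1$ and $2$.
\begin{enumerate}
\item{}{\rm[Well-posedness]} For all $\tau>0$ and $t\in[0,\tau]$, the operator
$\widehat{\mathcal J}_\tau(t)$ extends to a trace class operator.
\item{}{\rm[Kubo formula]} There is a constant $C$ such that, for all $\tau>0$
and $t\in[0,\tau]$,
\begin{equation}\label{eq:main}
\Big|\Tr\widehat{\mathcal J}_\tau(t)+\frac{\im}{\tau}\,g(t/\tau)K_\lambda\Big|
\le\frac{C}{\tau^2}.
\end{equation}
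\item{}{\rm[Stability]} $K_\lambda$ does not depend on $\lambda$ as long as
$a<B$, and $-2\pi\im K_\lambda=j$.
\end{enumerate}
\end{thm}

\noindent\emph{Remarks.}
\begin{enumerate}
\item This contains Theorem~1 of \cite{ES} (in the numbering of the arXiv
version). There $\|V\|_{6,\infty}<\infty$, $\dot g\in C^4$ and $g(0)=0$, and
$\dot g$ is supported in $(0,1)$ by the standing assumption made after
Eq.~(1.1) of that paper.
\item The number \eqref{eq:K} is the trace of an anti-self-adjoint operator,
hence purely imaginary. The statement ``$K_\lambda=j$'' in \cite{ES} is thus to
be read in units of $\im/2\pi$. Integrating \eqref{eq:main}, the transported
charge is $\frac{j}{2\pi}\int_0^1g+O(\tau^{-1})$.
\end{enumerate}

For $j=0$ we have $P_\lambda=0$ and there is nothing to prove, so let $j\ge1$.
Call a real potential $W$ \emph{admissible} if $\|W\|_\infty<B$ and
$\|W\|_{4,\infty}<\infty$. Constants $C$ may change from line to line. They may
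depend on $B,j,g,\Lambda_1,\Lambda_2$, on an upper bound for
$\|W\|_{4,\infty}$ and on a positive lower bound for $B-\|W\|_\infty$. They
never depend on $\tau$ or on the time variables.

\section{The instantaneous Fermi projection and the Kubo formula}
\label{sec:kubo}

Let $W$ be admissible and $H=H_0+W$. The positively oriented circle
$\Gamma=\{|z-jB|=jB\}$ encloses the lowest $j$ Landau levels, and its distance
from the spectrum of $H$ is at least $B-\|W\|_\infty$. Put
\begin{equation}\label{eq:P}
R_z=(z-H)^{-1},\qquad P=\cint R_z\,\di z=\cint z^2R_z^3\,\di z,\qquad
P^\perp=1-P .
\end{equation}
The two integrals agree by the residue theorem, and $P=P_\lambda$ when
$W=\lambda V$. The commutators
\[
[H,\Lambda_l]=-2\im\Lambda_l'\,\Pi_l-\Lambda_l''
\]
do not depend on $W$. We abbreviate $J=[H,\Lambda_2]$.

Let $\Hi^n$ be the domain of $H_0^{n/2}$, with norm
$\|\psi\|_n=\|H_0^{n/2}\psi\|$. The operator $c=(\Pi_1-\im\Pi_2)/\sqrt{2B}$
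satisfies $[c,c^*]=1$ and $H_0=B(2c^*c+1)$. So, as for the harmonic
oscillator, $\|\psi\|_n$ is equivalent to the sum of the norms
$\|\Pi_{l_1}\cdots\Pi_{l_k}\psi\|$ with $0\le k\le n$, and $\Hi^n$ is the space
where this sum is finite. Together with the Leibniz rule, this gives
\begin{equation}\label{eq:leib}
\|\Pi_l\psi\|_n\le C\|\psi\|_{n+1},\qquad
\|f\psi\|_n\le C\|f\|_{n,\infty}\|\psi\|_n\qquad(n\le6).
\end{equation}
Let $\Hi^n_w$ be the Hilbert space with norm
$\|\psi\|_{n,w}=\|(1+x_1^2)\psi\|_n$, and set $\D=\Hi^6_w$. By
\eqref{eq:leib}, $\Lambda_1$ is bounded on all these spaces.

\begin{defn}
An operator $Y$ is \emph{localized} if it is bounded from $L^2$ to $\D$. Its
norm as such a map is denoted $\loc{Y}$.
\end{defn}

A localized operator remains localized when multiplied on the right by an
operator bounded on $L^2$, or on the left by one bounded on $\D$. An operator
between two Hilbert spaces is trace class if its singular values are summable,
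and $\tn{\cdot}$ denotes their sum. The proof of the theorem rests on the
following three estimates.

\begin{prop}[Resolvent bounds]\label{prop:res}
For $z\in\Gamma$ and $n=0,2,4$, the resolvent $R_z$ maps $\Hi^n$ to
$\Hi^{n+2}$ and $\Hi^n_w$ to $\Hi^{n+2}_w$, with norms at most $C$.
\end{prop}

\begin{prop}[Trace class estimate]\label{prop:tr}
Multiplication by a bounded function of compact support is trace class from
$\Hi^3$ to $L^2$. For $T\ge1$, the operator $J(1+x_1^2/T^2)^{-1}$ is trace
class from $\Hi^4$ to $L^2$, with trace norm at most $CT$.
\end{prop}

\begin{prop}[Ballistic bound]\label{prop:speed}
The propagator $U(t,r)$ is strongly continuous on $\Hi^n$ for $n\le6$. For
$0\le r\le t\le\tau$ and $T=1+\tau$,
\[
\|(1+x_1^2/T^2)\,U(t,r)\psi\|_4\le C\|\psi\|_\D .
\]
\end{prop}

In particular, $R_z$ and $P$ are bounded on $\D$. By the resolvent identity,
$R_z$ is continuous in $z$ in the norms of Proposition~\ref{prop:res}.
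Proposition~\ref{prop:tr} with $T=1$ shows that $J$ is trace class from $\D$ to
$L^2$. Combining the last two propositions, we obtain for localized $Y$
\begin{equation}\label{eq:key}
\tn{JY}\le C\loc{Y},\qquad \tn{JU(t,r)Y}\le C(1+\tau)\loc{Y}.
\end{equation}

\subsection*{The correction terms}
For bounded $A$ define
\[
\Sy(A)=\cint R_zAR_z\,\di z .
\]
Since $[H,R_zAR_z]=[R_z,A]$, we have $[H,\Sy(A)]=[P,A]$ on $\Hi^2$. The
function $PR_zAR_zP$ is analytic outside $\Gamma$ and of order $|z|^{-2}$ at
infinity, while $P^\perp R_zAR_zP^\perp$ is analytic inside $\Gamma$. Hence
$\Sy(A)$ is off-diagonal with respect to $P$, and it depends only on the
off-diagonal part $[P,[P,A]]=PAP^\perp+P^\perp AP$ of $A$. Set
\begin{equation}\label{eq:Y}
Y_0=[P,\Lambda_1],\qquad Y_{k+1}=\Sy([P,Y_k])\quad(k=0,1,2).
\end{equation}
All $Y_k$ are off-diagonal, and therefore
\begin{equation}\label{eq:Yrel}
[H,Y_{k+1}]=Y_k,\qquad Y_1=\Sy(\Lambda_1).
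\end{equation}

These operators are localized, with $\loc{Y_k}\le C$. Indeed, \eqref{eq:P} and
$[R_z,\Lambda_1]=R_z[H,\Lambda_1]R_z$ give
\begin{equation}\label{eq:Y0}
Y_0=\sum_{l=1}^3\cint z^2\,R_z^l\,[H,\Lambda_1]\,R_z^{4-l}\,\di z .
\end{equation}
Read from right to left, the three factors map
$L^2\to\Hi^{8-2l}\to\Hi_w^{6-2l}\to\D$. The middle step holds because the
coefficients of $[H,\Lambda_1]$ vanish for $|x_1|>m$. So $Y_0$ is localized,
and by \eqref{eq:Y} so are $Y_1,Y_2,Y_3$.

\begin{lemma}[Static response]\label{lm:static}
Let $D_l=[P,\Lambda_l]$. Then $D_1D_2$ and $D_2D_1$ are trace class, and
\[
\Tr JY_1=K(W):=\Tr P[D_1,D_2]P .
\]
\end{lemma}

\begin{proof}
We have $D_2=\cint R_zJR_z\,\di z$, which is trace class from $\D$ to $L^2$.
As $D_1=Y_0$ is localized, $D_2D_1$ is trace class, and so is its adjoint
$D_1D_2$. The operator $A=[P,D_1]=(P-P^\perp)D_1$ is localized. Moving the last
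resolvent around the trace, we get
\[
\Tr JY_1=\cint\Tr(JR_zAR_z)\,\di z=\Tr D_2A=\Tr D_2PD_1-\Tr PD_2D_1 ,
\]
where we used $D_2P^\perp=PD_2$. If $X,X'$ are bounded and both $XX'$ and $X'X$
are trace class, then their traces agree \cite[Corollary 3.8]{Si}. Thus
$\Tr D_2PD_1=\Tr PD_1D_2$, which proves the claim.
\end{proof}

\subsection*{Comparison with an approximate solution}
Let $Z(t)$, $0\le t\le\tau$, be a family of bounded operators that is $C^1$ in
norm and preserves $\Hi^2$. Suppose that, on $\Hi^2$,
\[
\im\dot Z(t)=[H_\lambda(t),Z(t)]+E(t),
\]
where $Z(0)-P_\lambda$ and $E(t)$ are localized and $E$ is continuous in
$\loc{\cdot}$. Differentiating
$\langle U(r,t)\varphi,Z(r)U(r,t)\psi\rangle$ in $r$, for
$\varphi,\psi\in\Hi^2$, gives
\[
Z(t)-\varrho_\tau(t)=U(t,0)\big(Z(0)-P_\lambda\big)U(0,t)
-\im\int_0^tU(t,r)E(r)U(r,t)\,\di r .
\]
The integrand is strongly continuous as a map from $L^2$ to $\Hi^1$, so $J$ can
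be applied under the integral. By \eqref{eq:key},
\begin{equation}\label{eq:comp}
\tn{J(Z(t)-\varrho_\tau(t))}\le C(1+\tau)
\Big(\loc{Z(0)-P_\lambda}+\int_0^\tau\loc{E(r)}\,\di r\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Part} (1). Take $Z=P_\lambda$, for which $E=\mu[P_\lambda,\Lambda_1]$.
Then $\varrho_\tau(t)-P_\lambda$ maps $L^2$ into $\Hi^1$, and \eqref{eq:comp}
gives
\begin{equation}\label{eq:rough}
\tn{J(\varrho_\tau(t)-P_\lambda)}\le C(1+\tau).
\end{equation}
Since $-\im J$ is symmetric on $\Hi^1$, the operator
$\widehat{\mathcal J}_\tau(t)$ extends to the adjoint of the trace class
operator $-\im J(\varrho_\tau(t)-P_\lambda)$.

\smallskip
\emph{Part} (2). Because $\im K_\lambda$ is real, it is enough to show that
\begin{equation}\label{eq:goal}
\big|\Tr J(\varrho_\tau(t)-P_\lambda)-\mu(t)K_\lambda\big|\le C\tau^{-2}.
\end{equation}
Let $\nu_0=(B-a)/2$ and $\tau_0=1+\|g\|_\infty/\nu_0$. For $\tau\le\tau_0$,
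\eqref{eq:goal} follows from \eqref{eq:rough}. Assume $\tau>\tau_0$, so that
$|\mu(t)|\le\nu_0$.

For $|\nu|\le\nu_0$, let $P(\nu)$ and $Y_k(\nu)$ belong to the admissible
potential $W=\lambda V+\nu\Lambda_1$. A prime denotes the derivative in $\nu$.
By the resolvent identity, $R_z$ is $C^1$ in $\nu$ in the norms of
Proposition~\ref{prop:res}, uniformly in $z$, with $R_z'=R_z\Lambda_1R_z$.
Hence
\[
P'=\Sy(\Lambda_1)=Y_1 .
\]
The product rule in \eqref{eq:Y0} and \eqref{eq:Y} shows that each $Y_k$ is
$C^1$ in the norm $\loc{\cdot}$, with $\loc{Y_k'}\le C$. Now take
\begin{equation}\label{eq:Z}
Z=P(\mu)+\im\dot\mu\,Y_2(\mu)-\ddot\mu\,Y_3(\mu),\qquad \mu=\mu(t).
\end{equation}
By \eqref{eq:Yrel}, $[H_\lambda(t),Z]=\im\dot\mu Y_1-\ddot\mu Y_2$. These two
terms also occur in $\im\dot Z$, and what remains is
\[
E=-\dot\mu^2\,Y_2'-\im\dddot\mu\,Y_3-\im\dot\mu\ddot\mu\,Y_3' .
\]
Since $|\mu^{(k)}|\le C\tau^{-k-1}$ for $k\le3$, we have
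$\loc{E}\le C\tau^{-4}$. Since $\mu(0)=\dot\mu(0)=0$, we have
$\loc{Z(0)-P_\lambda}\le C\tau^{-3}$. So \eqref{eq:comp} yields
\[
\tn{J(Z(t)-\varrho_\tau(t))}\le C\tau^{-2}.
\]
On the other hand, $P(\mu)-P_\lambda=\int_0^\mu Y_1(\nu)\,\di\nu$, whence
\[
\loc{Z(t)-P_\lambda-\mu Y_1(0)}\le C\big(\mu^2+|\dot\mu|+|\ddot\mu|\big)
\le C\tau^{-2}.
\]
Together with \eqref{eq:key}, these two bounds give
\[
\tn{J\big(\varrho_\tau(t)-P_\lambda-\mu(t)Y_1(0)\big)}\le C\tau^{-2}.
\]
As $\Tr JY_1(0)=K_\lambda$ by Lemma~\ref{lm:static}, \eqref{eq:goal} follows.

\smallskip
\emph{Part} (3). We show that $K(W)=K(0)=\im j/2\pi$ for every admissible $W$.

Suppose first that $W$ has compact support, and write $R_{0,z}$ and $P_0$ for
the operators \eqref{eq:P} with zero potential. Then
\[
P-P_0=\sum_{l=1}^3\cint z^2\,R_z^l\,W R_{0,z}^{4-l}\,\di z .
\]
Each term contains $WR_{0,z}^2$ or $R_z^2W=(WR_{\bar z}^2)^*$. So $P-P_0$ is
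trace class by Propositions~\ref{prop:res} and~\ref{prop:tr}. Since $\Lambda_1$
and $\Lambda_2$ commute,
\[
P[D_1,D_2]P=[P\Lambda_1P,\,P\Lambda_2P].
\]
Adding trace class operators to the two entries of a commutator does not
change its trace. Hence $K(W)=K(0)$.

For general $W$ let $W_L(x)=\chi(x/L)W(x)$, $L\ge1$, where
$\chi\in C_c^\infty(\R^2)$, $0\le\chi\le1$ and $\chi(0)=1$. These potentials are
admissible with uniform constants, and their resolvents converge strongly to
$R_z$ as $L\to\infty$. By \eqref{eq:Yrel}, the corresponding operators $Y_1^L$
converge strongly to $Y_1$. Since $\loc{Y_1^L}\le C$, it follows that
$Y_1^L\psi\to Y_1\psi$ weakly in $\D$ for each $\psi\in L^2$. Take a singular
value decomposition $J=\sum_ns_n\langle u_n,\cdot\,\rangle_\D\,v_n$ of
$J:\D\to L^2$, so that $\sum_ns_n<\infty$. By Lemma~\ref{lm:static} and
dominated convergence,
\[
K(0)=K(W_L)=\sum_ns_n\langle u_n,Y_1^Lv_n\rangle_\D\ \longrightarrow\
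\Tr JY_1=K(W).
\]

It remains to compute $K(0)$, so let $P=P_0$. The projection onto each Landau
level has a kernel $\e^{\im B(x_1y_2-x_2y_1)/2}q(x-y)$, with $q$ a Schwartz
function and $q(0)=B/2\pi$. Thus $P(x,y)P(y,z)P(z,x)$ is invariant under
simultaneous translation of $x,y,z$. The kernel of $PD_1D_2$ is continuous, and
its value at $(x,x)$ is
\[
\iint P(0,y)P(y,z)P(z,0)
\big(\Lambda_1(x+z)-\Lambda_1(x+y)\big)\big(\Lambda_2(x)-\Lambda_2(x+z)\big)
\,\di y\,\di z .
\]
The trace of a trace class operator with continuous kernel is the integral of
the kernel over the diagonal \cite{Br}. For a switch function $\Lambda$,
\[
\int_\R\big(\Lambda(s+u)-\Lambda(s+v)\big)\,\di s=u-v ,
\]
and the integral of the absolute value is at most $C|u-v|$. By Fubini's
theorem, integration over $x$ therefore replaces the two differences by
$(z_1-y_1)(0-z_2)$. The result is the kernel of $P[P,x_1][P,x_2]$ at $(0,0)$.
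The same holds with the indices exchanged, so
\[
K(0)=\big(P\big[[P,x_1],[P,x_2]\big]\big)(0,0).
\]
The guiding center coordinates $x_1-\Pi_2/B$ and $x_2+\Pi_1/B$ commute with
$P$. Moreover $\Pi_1=\sqrt{B/2}\,(c+c^*)$, $\Pi_2=\im\sqrt{B/2}\,(c-c^*)$,
$[P,c]=PcP^\perp$ and $[P,c^*]=-P^\perp c^*P$. Hence
\[
P\big[[P,x_1],[P,x_2]\big]=\frac1{B^2}P\big[[P,\Pi_1],[P,\Pi_2]\big]
=\frac{\im}{B}\,PcP^\perp c^*P=\frac{\im j}{B}\,Q ,
\]
where $Q$ projects onto the highest filled level, on which $cc^*=j$. Since
$Q(0,0)=B/2\pi$, we obtain $K(0)=\im j/2\pi$.
\end{proof}

\section{Resolvent bounds and trace estimates}\label{sec:tr}

We begin by comparing the powers of $H$ and $H_0$.

\begin{lemma}\label{lm:scale}
For $0\le n\le6$, the domain of $H^{n/2}$ is $\Hi^n$, and
$C^{-1}\|\psi\|_n\le\|H^{n/2}\psi\|\le C\|\psi\|_n$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial, and $n=1$ follows from
$(1-\|W\|_\infty/B)H_0\le H\le2H_0$. Suppose the claim holds for some $n\le4$.
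The domains of $H^{(n+2)/2}$ and $H_0^{(n+2)/2}$ then consist of those
$\psi\in\Hi^n\cap\Hi^2$ for which $H\psi$, respectively $H_0\psi$, lies in
$\Hi^n$. These two vectors differ by $W\psi$, and
$\|W\psi\|_n\le C\|\psi\|_n$ by \eqref{eq:leib}. This gives the claim for
$n+2$.
\end{proof}

To avoid domain questions we replace $x_1$ by the bounded function
$f=L\tanh(x_1/L)$, $L\ge1$. It satisfies $|f|\le|x_1|$, and each of its
derivatives of positive order is bounded uniformly in $L$. We have
\[
[H,f]=-2\im f'\Pi_1-f'',\qquad [H,f^2]=2[H,f]f+2(f')^2 .
\]
So by \eqref{eq:leib}, uniformly in $L$ and for $n\le5$,
\begin{equation}\label{eq:fcom}
\|[H,f]\varphi\|_n\le C\|\varphi\|_{n+1},\qquad
\|[H,f^2]\varphi\|_n\le C\big(\|f\varphi\|_{n+1}+\|\varphi\|_n\big).
\end{equation}
Applying \eqref{eq:leib} to $f^k/(1+x_1^2)$ gives
$\|f^k\psi\|_n\le C\|\psi\|_{n,w}$ for $k=0,1,2$. Conversely, a bound on
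$\|f^2\varphi\|_n$ that is uniform in $L$ implies the same bound on
$\|x_1^2\varphi\|_n$, by weak compactness.

\begin{proof}[Proof of Proposition~\ref{prop:res}]
The unweighted bound follows from Lemma~\ref{lm:scale} and $\|HR_z\|\le C$. For
the weighted one, use $f^kR_z=R_zf^k-R_z[H,f^k]R_z$ and \eqref{eq:fcom}, first
with $k=1$ and then with $k=2$:
\begin{align*}
\|fR_z\psi\|_{n+2}&\le C\big(\|f\psi\|_n+\|R_z\psi\|_{n+1}\big)
\le C\|\psi\|_{n,w},\\
\|f^2R_z\psi\|_{n+2}&\le C\big(\|f^2\psi\|_n+\|fR_z\psi\|_{n+1}
+\|R_z\psi\|_n\big)\le C\|\psi\|_{n,w}.
\end{align*}
Now let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tr}]
Let $\1_k$ be the indicator function of $k+[0,1)^2$, $k\in\Z^2$. Choose a
smooth $\eta$ with compact support in the square $(-1,2)^2$ and equal to $1$ on
$[0,1]^2$. The vector potential is smooth and bounded on this square. So
$\psi\mapsto\eta\psi$ is bounded from $\Hi^3$ to the ordinary Sobolev space of
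order three on the corresponding torus. The embedding of that space into $L^2$
is diagonal in the Fourier basis, with entries $O((1+|\xi|)^{-3})$, and these
are summable over $\xi\in\Z^2$. Hence $\1_0=\1_0\eta$ is trace class from
$\Hi^3$ to $L^2$.

The magnetic translations are unitary, commute with $H_0$, and conjugate $\1_0$
into $\1_k$. So all $\1_k$ have the same trace norm, and multiplication by a
bounded function $F$ satisfies, as a map from $\Hi^3$ to $L^2$,
\[
\tn{F}\le C\sum_{k\in\Z^2}\|F\1_k\|_\infty .
\]
This proves the first claim. For the second, $\Pi_2$ commutes with $x_1$, so
\[
J(1+x_1^2/T^2)^{-1}=F_1\Pi_2+F_2,\qquad
|F_1|+|F_2|\le C\,\1_{\{|x_2|\le m\}}\,(1+x_1^2/T^2)^{-1}.
\]
Now $\Pi_2$ is bounded from $\Hi^4$ to $\Hi^3$, and
$\sum_{n\in\Z}(1+n^2/T^2)^{-1}\le CT$.
\end{proof}

\section{Propagation estimate}\label{sec:prop}

\begin{proof}[Proof of Proposition~\ref{prop:speed}]
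Let $A(s)=\mu(s)\e^{\im sH_\lambda}\Lambda_1\e^{-\im sH_\lambda}$. For $r\le t$
the propagator is given by the Dyson series
\[
U(t,r)=\e^{-\im tH_\lambda}\Big(\sum_{k\ge0}(-\im)^k
\int_{r\le s_k\le\dots\le s_1\le t}A(s_1)\cdots A(s_k)\,\di^ks\Big)
\e^{\im rH_\lambda}.
\]
For $n\le6$, equip $\Hi^n$ with the equivalent norm $\|H_\lambda^{n/2}\psi\|$
of Lemma~\ref{lm:scale}. In this norm $\e^{\im sH_\lambda}$ is a strongly
continuous unitary group and $\Lambda_1$ is bounded. So the series converges
uniformly in the operator norm of $\Hi^n$, and its norm is at most
$\exp(C\int_0^\tau|\mu|)\le\exp(C\|g\|_\infty)$. The same applies with $r$ and
$t$ exchanged. Thus $U(t,r)$ is strongly continuous on $\Hi^n$, and
\begin{equation}\label{eq:energy}
\|U(t,r)\psi\|_n\le C\|\psi\|_n\qquad(n\le6).
\end{equation}

Let $\psi\in\D$, and let $f$ be as in Section~\ref{sec:tr}. Since $f$ commutes
with $\Lambda_1$, differentiating $U(t,s)f^kU(s,r)\psi$ in $s$ gives
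\[
f^kU(t,r)\psi=U(t,r)f^k\psi
+\im\int_r^tU(t,s)\,[H_\lambda,f^k]\,U(s,r)\psi\,\di s .
\]
Apply \eqref{eq:fcom} and \eqref{eq:energy}, first with $k=1$ and then with
$k=2$. Recalling that $T=1+\tau$, we find for all $0\le r\le t\le\tau$
\begin{align*}
\|fU(t,r)\psi\|_5&\le C\|f\psi\|_5+C\tau\|\psi\|_6\le CT\|\psi\|_\D,\\
\|f^2U(t,r)\psi\|_4&\le C\|f^2\psi\|_4
+C\int_r^t\big(\|fU(s,r)\psi\|_5+\|\psi\|_4\big)\,\di s
\le CT^2\|\psi\|_\D .
\end{align*}
Letting $L\to\infty$ gives $\|x_1^2U(t,r)\psi\|_4\le CT^2\|\psi\|_\D$. Together
with \eqref{eq:energy}, this is the assertion.
\end{proof}

\end{document}
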